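# The flatness of special cycles on orthogonal Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of Kudla's special cycles $\mathcal Z(\Lambda)$ on the integral model of a Shimura variety of type $\mathrm{GSpin}(n,2)$ are flat at an odd prime $p$ of good reduction. Flatness was known for cycles whose codimension is small compared with $n$. We show that a nonempty cycle of codimension at most $n-1$ is flat if and only if $\Lambda\otimes\mathbb Z_p$ admits a primitive embedding into the $p$-adic lattice defining the Shimura variety. The same holds in codimension $n$ for cycles that meet the supersingular locus, and the remaining cycles are flat. We also determine the vertical components, the cycles of the expected dimension, the cycles with dense ordinary locus, and the points that lift to characteristic zero. It follows that every irreducible component of the supersingular locus is a component of the reduction of a special cycle in characteristic zero.

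## Introduction

Let $L$ be a quadratic lattice over $\mathbb Z$ of signature $(n,2)$, where $n\ge1$. We fix a prime $p>2$ such that $L_p=L\otimes\mathbb Z_p$ is self-dual, and an algebraic closure $k$ of $\mathbb F_p$. The Shimura variety of $\mathrm{GSpin}(L_{\mathbb Q})$ has a smooth canonical model $\mathcal S$ over $\mathbb Z_{(p)}$ of relative dimension $n$, which carries the Kuga–Satake abelian scheme $A$.

Let $\Lambda$ be a positive definite quadratic lattice of rank $d$, with $1\le d\le n$. The *special cycle* $\mathcal Z(\Lambda)\to\mathcal S$ classifies isometric maps from $\Lambda$ to the special endomorphisms of $A$ (see (1.3)).

The generic fibre of $\mathcal Z(\Lambda)$ is smooth of dimension $n-d$, but the special fibre can be larger. For this reason the integral version of Kudla's generating series is formed with classes defined by derived intersections [HM]. In this paper we determine, in every codimension, when $\mathcal Z(\Lambda)$ is flat and when it has the expected dimension.

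The answer is expressed by three integers.

- Let $m$ be the rank of the quadratic form on $\Lambda/p\Lambda$.
- Let $c=d-m$ be the dimension of its radical.
- Embed the nondegenerate quotient of $\Lambda/p\Lambda$ into $L/pL$, and let $w$ be the Witt index of its orthogonal complement.

The irreducible components of the special fibre are described as follows (Propositions 3.3, 4.1 and 4.2).

**Theorem A.**

1. *Every irreducible component of $\mathcal Z(\Lambda)_k$ that is not contained in the supersingular locus has dimension $n-d$ and is generically ordinary.*
2. *The supersingular locus of $\mathcal Z(\Lambda)_k$ is empty or of pure dimension $n-d+c-w$. It is nonempty if $\mathcal Z(\Lambda)\ne\emptyset$ and $d\le n-1$.*

An embedding of $\mathbb Z_p$-lattices is called *primitive* if its cokernel is torsion free. Our main result is the following (Theorem 5.1).

**Theorem B.** *Away from its supersingular locus, $\mathcal Z(\Lambda)$ is a flat local complete intersection over $\mathbb Z_{(p)}$. Assume that the supersingular locus is nonempty.*

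1. *$\mathcal Z(\Lambda)$ is flat over $\mathbb Z_{(p)}$ if and only if $\Lambda\otimes\mathbb Z_p$ admits a primitive isometric embedding into $L_p$, or equivalently if $c\le w$.*
2. *If $c>w$, the vertical irreducible components of $\mathcal Z(\Lambda)$ are exactly the irreducible components of its supersingular locus.*
3. *$\mathcal Z(\Lambda)$ has the expected dimension $n+1-d$ if and only if $c\le w+1$. In this case it is a local complete intersection.*
4. *The ordinary locus is dense in $\mathcal Z(\Lambda)_k$ if and only if $c<w$.*

In particular, the cycle attached to a positive definite primitive sublattice of $L$ is always flat, whatever its rank and however divisible its discriminant is by $p$.

Theorem B also gives the exact range in which all cycles are flat. Let $w_0$ be the Witt index of $L/pL$. It is one of the numbers $n/2$, $(n+1)/2$, $n/2+1$.

**Corollary C.** *If $d\le w_0$, then $\mathcal Z(\Lambda)$ is flat for every $\Lambda$ of rank $d$. If $w_0<d\le n-1$, there is a $\Lambda$ of rank $d$ such that $\mathcal Z(\Lambda)$ has nonempty generic fibre and is not flat.*

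For a cycle that is not flat we can still describe the closure of the generic fibre (Theorem 5.3).

**Theorem D.** *Let $y\in\mathcal S(k)$ and let $\Lambda$ be a lattice of special endomorphisms of $A_y$ of rank $d\le n$. The pair $(y,\Lambda)$ lifts to characteristic zero if and only if $\Lambda$ is contained, with $p$-power index, in a lattice $\Lambda'$ of special endomorphisms of $A_y$ such that $\Lambda'\otimes\mathbb Z_p$ embeds primitively into $L_p$.*

The boundary case $c=w$ has the following consequence (Corollary 5.4).

**Corollary E.** *Every irreducible component of the supersingular locus of $\mathcal S_k$ is an irreducible component of the reduction of a special cycle on $\mathcal S_{\mathbb Q}$.*

We illustrate the results by the first non-flat cycles for one lattice.

**Example F.** *Let $L$ be the even unimodular lattice of signature $(10,2)$. Then $w_0=6$, so all special cycles of codimension at most $6$ are flat at every odd prime. Let $d=7$ and $\mathcal Z(\Lambda)\neq\emptyset$. Then $\mathcal Z(\Lambda)$ is flat at $p$ if and only if either $m\ge3$, or $m=2$ and the nondegenerate quotient of $\Lambda/p\Lambda$ is a hyperbolic plane. In all other cases it is a local complete intersection of dimension $4$ with vertical components.*

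The closest earlier work is that of Howard and Madapusi [HM]. As a step in their proof of Kudla's modularity conjecture on integral models, they prove flatness when $d$ is small compared with $n$. In that range they also obtain irreducibility results, and they allow $p=2$ and primes dividing the discriminant of $L$. None of these is treated here.

At the other extreme, cycles of rank $n+1$ are supported on the supersingular locus. They were described by Kudla and Rapoport for Siegel threefolds [KR1] and by Soylu in general [So]; see [KR2] for the unitary case. Our lattice computation in (2.2) is of the same kind as theirs. We use the Bruhat–Tits stratification of the supersingular locus, due to Howard and Pappas [HP] for spinor groups and to Vollaard and Wedhorn [VW] for unitary groups.

The method of deducing flatness from a bound on the special fibre goes back to Deligne [De]. It was used to lift K3 surfaces with several line bundles by Lieblich and Maulik [LM], Lieblich and Olsson [LO], and Charles [Ch]. The tangent space computation in Section 3 follows Ogus [Og].

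Section 1 recalls the special cycles, and Section 2 contains two lemmas on quadratic lattices. Sections 3 and 4 treat the non-supersingular and the supersingular part of the special fibre. The main results are deduced in Section 5.

## 1. The special cycles

**(1.1) The Shimura variety.**
We write $Q$ for quadratic forms and $(x,y)=Q(x+y)-Q(x)-Q(y)$. A bar denotes reduction modulo $p$. Let $W=W(k)$, with Frobenius $\sigma$, and put $\widehat L^p=\prod_{\ell\ne p}L\otimes\mathbb Z_\ell$.

Let $G=\mathrm{GSpin}(L_{\mathbb Q})$. We take the level $K=K_pK^p$, where $K_p$ is the hyperspecial subgroup defined by $L_p$, and $K^p$ is sufficiently small and contained in the unit group of the Clifford algebra of $\widehat L^p$. Let $\mathcal S$ be the integral canonical model over $\mathbb Z_{(p)}$ ([Ki], [MP]), and let $A\to\mathcal S$ be the Kuga–Satake abelian scheme.

The facts recalled in (1.2) and (1.3) are proved in [MP, §§4–6] and [AGHM, §4].

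**(1.2) Realizations.**
There is a subbundle $\mathcal H\subset\mathcal End(H^1_{\rm dR}(A))$ of rank $n+2$. It is stable under the Gauss–Manin connection $\nabla$ and carries a horizontal nondegenerate quadratic form. Its Hodge filtration consists of an isotropic line bundle $\mathrm{Fil}^1$ and of $\mathrm{Fil}^0=(\mathrm{Fil}^1)^\perp$. The quotient $\mathrm{gr}^0=\mathrm{Fil}^0/\mathrm{Fil}^1$ is nondegenerate of rank $n$.

If $\omega$ generates $\mathrm{Fil}^1$ near $y\in\mathcal S(k)$, the Kodaira–Spencer map
$$
\kappa\colon T_y\mathcal S_k\longrightarrow \mathrm{gr}^0_y,\qquad \xi\longmapsto\nabla_\xi\,\omega \tag{1.2.1}
$$
is an isomorphism.

The crystalline realization at $y$ is a direct summand $H=H_y$ of $\mathrm{End}_W(H^1_{\rm cris}(A_y))$, together with a Frobenius $\Phi$ on $H[1/p]$. There is an isometry $H\cong L\otimes W$ under which $\Phi=b\sigma$ with $b\in\mathrm{SO}(L\otimes W[1/p])$.

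The operator $F=p\Phi$ makes $H$ an $F$-crystal with Hodge slopes $0,1,\dots,1,2$. We have $\bar H=\mathcal H_y$, and $\mathrm{Fil}^i_y$ is the image of $\{v\in H\mid \Phi v\in p^iH\}$.

Over $\mathcal S_k$ the operator $F$ defines a horizontal map of constant rank one from the Frobenius pullback of $\mathcal H$ to $\mathcal H$. Its image is a line subbundle $\mathcal C\subset\mathcal H$ that is stable under $\nabla$.

The point $y$ is *supersingular* if all Newton slopes of $F$ equal $1$. It is *ordinary* if $0$ is a Newton slope. The kernel of $F$ on $\bar H$ is $\mathrm{Fil}^0_y$ and its image is $\mathcal C_y$. Hence $y$ is ordinary if and only if $(\mathcal C_y,\mathrm{Fil}^1_y)\neq0$. The supersingular locus is closed and the ordinary locus is open.

**(1.3) Special endomorphisms.**
For a connected $\mathcal S$-scheme $T$, the special endomorphisms form a saturated submodule $V(A_T)\subset\mathrm{End}(A_T)$, and they remain special after base change. The rule $x\circ x=Q(x)$ defines a positive definite quadratic form on $V(A_T)$. A special endomorphism has the following realizations, all compatible with $Q$.

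- Its de Rham realization is a horizontal section of $\mathrm{Fil}^0\mathcal H_T$.
- At a $k$-point, its crystalline realization lies in the module of invariants $H^\Phi$.
- At a geometric point of characteristic different from $\ell$, its $\ell$-adic realization lies in a fixed direct summand of $\mathrm{End}(T_\ell A)$ that is isometric to $L\otimes\mathbb Z_\ell$.

The scheme $\mathcal Z(\Lambda)$ represents the functor of isometric homomorphisms $\lambda\colon\Lambda\to V(A_T)$. Such a homomorphism is injective, and we often omit it from the notation. The morphism $\mathcal Z(\Lambda)\to\mathcal S$ is finite and unramified. The generic fibre is empty or smooth of pure dimension $n-d$, and it is nonempty if $\Lambda$ embeds into $L$.

The locus where one special endomorphism deforms is defined by one equation. So for $z=(y,\lambda)\in\mathcal Z(\Lambda)(k)$ we have
$$
\widehat{\mathcal O}_{\mathcal Z(\Lambda)_W,z}\cong W[[t_1,\dots,t_n]]/(f_1,\dots,f_d). \tag{1.3.1}
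$$
In particular, every irreducible component of $\mathcal Z(\Lambda)_k$ has dimension at least $n-d$.

## 2. Quadratic lattices

We use that a nondegenerate quadratic space over $\mathbb F_p$ is determined by its dimension and determinant. The same holds for a self-dual lattice over $\mathbb Z_p$. We denote by $P$ the anisotropic plane over $\mathbb F_p$.

**(2.1) Primitive embeddings.**
Choose a decomposition
$$
\Lambda_p:=\Lambda\otimes\mathbb Z_p=\Lambda_0\perp\Lambda_1,
$$
where $\Lambda_0$ is self-dual of rank $m$ and the form on $\Lambda_1$ is divisible by $p$. Then $\Lambda_1$ has rank $c$.

As $m<n+2$, there is a space $E$, unique up to isometry, with $\bar L\cong\bar\Lambda_0\perp E$. By definition $w$ is the Witt index of $E$.

**Lemma 2.1.** *There is a primitive isometric embedding $\Lambda_p\to L_p$ if and only if $c\le w$. For any such embedding, the orthogonal complement of $\Lambda_p$ contains a sum of $j$ self-dual hyperbolic planes if and only if $j\le w-c$.*

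*Proof.* A primitive embedding reduces to an injective isometry $\bar\Lambda\to\bar L$. It sends $\bar\Lambda_1$ onto a totally isotropic subspace $R$ of dimension $c$ in $\bar\Lambda_0^\perp\cong E$. Hence $c\le w$.

Conversely, if $c\le w$, there is an injective isometry $\bar\Lambda\to\bar L$, and we lift it by successive approximation. Let $B$ and $T$ be Gram matrices of $L_p$ and $\Lambda_p$. Suppose that $X$ has rank $d$ modulo $p$ and that $T-{}^tXBX=p^aS$ with $a\ge1$. The matrix ${}^tXB$ is surjective, so we can solve ${}^tXBY=S/2$. Then $X+p^aY$ solves the equation modulo $p^{a+1}$.

For a primitive embedding, the map $L_p\to\mathrm{Hom}(\Lambda_p,\mathbb Z_p)$ is surjective. So the reduction of $\Lambda_p^\perp$ is the orthogonal space $R^\perp$ of $R$ in $E$. Its nondegenerate quotient $R^\perp/R$ has Witt index $w-c$. The last assertion follows because hyperbolic planes lift. ∎

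**(2.2) Vertex lattices.**
Let $\mathbb V$ be the quadratic space over $\mathbb Q_p$ with the same dimension and determinant as $L\otimes\mathbb Q_p$ and with the opposite Hasse invariant. It contains no self-dual lattice.

A *vertex lattice* is a lattice $M\subset\mathbb V$ of full rank with $pM^\vee\subset M\subset M^\vee$. Its *type* is $t(M)=\dim_{\mathbb F_p}M^\vee/M$. These are the duals of the vertex lattices of [HP].

Every maximal integral lattice is a vertex lattice, since a Jordan block whose form is divisible by $p^2$ can be enlarged.

**Lemma 2.2.** *Let $\Lambda_p\subset\mathbb V$, where we allow $\Lambda=0$. Let $M$ be a vertex lattice containing $\Lambda_p$. Then there is a vertex lattice $M'$ with $\Lambda_p\subset M'\subset M$ and*
$$
\tfrac12\,t(M')-1=n-m-w .
$$

*Proof.* Write $M=\Lambda_0\perp M_1$. Then $\Lambda_1\subset M_1$, and the image of $\Lambda_1$ in the nondegenerate space $M_1/pM_1^\vee$ is totally isotropic. Choose a maximal totally isotropic subspace $I$ containing this image.

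By lifting a Witt decomposition we can write
$$
M_1=\langle e_1,f_1\rangle\perp\dots\perp\langle e_i,f_i\rangle\perp U\perp U_1(p).
$$
Here the $\langle e_j,f_j\rangle$ are self-dual hyperbolic planes, and the images of the $e_j$ span $I$. The lattices $U$ and $U_1$ are self-dual, $\bar U$ is anisotropic, and $U_1(p)$ denotes $U_1$ with its form multiplied by $p$.

Let $M'_1$ be obtained by replacing each $f_j$ by $pf_j$. This is the preimage of $I^\perp$ in $M_1$, so it contains $\Lambda_1$. Hence $M'=\Lambda_0\perp M_1'$ lies between $\Lambda_p$ and $M$, and it has the form
$$
M'=\Lambda_0\perp U\perp U'(p)
$$
with $U'$ self-dual. So $M'$ is a vertex lattice of type $t=\operatorname{rk}U'$.

It remains to compute $t$. It is even because $\det\mathbb V$ has even valuation. The space $\bar U'$ is not a sum of hyperbolic planes, for otherwise $\mathbb V$ would contain a self-dual lattice. Therefore $\bar U'$ is the sum of $P$ and of $t/2-1$ hyperbolic planes.

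Comparing dimensions and determinants gives $\bar\Lambda_0\perp\bar U\perp\bar U'\cong\bar L$, and so
$$
E\cong\bar U\perp\bar U'.
$$
Put $u=\operatorname{rk}U\in\{0,1,2\}$. In each of the three cases $\bar U\perp P$ has Witt index $u$. Consequently
$$
w=u+t/2-1,\qquad n+2-m=u+t .
$$
Subtracting the first equation from the second proves the lemma. ∎

## 3. The special fibre away from the supersingular locus

**(3.1) Frobenius invariants.**
We use the Hodge–Newton decomposition [Ka, Theorem 1.6.1]. Suppose that a break point of the Newton polygon of an $F$-crystal over $k$ lies on its Hodge polygon. Then the crystal is the direct sum of two subcrystals, whose polygons are the parts of the two polygons before and after that point.

**Lemma 3.1.** *Let $y\in\mathcal S(k)$ be a point that is not supersingular. There is an $F$-stable decomposition $H=H_-\oplus H_0\oplus H_+$, with slopes $<1$, $=1$ and $>1$ respectively, such that*
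$$
H_0=H^\Phi\otimes_{\mathbb Z_p}W,\qquad \mathcal C_y\subset\bar H_-,\qquad \mathrm{Fil}^1_y\subset\bar H_+ .
$$
*In particular, suppose that $x_1,\dots,x_d\in H^\Phi$ have $\mathbb F_p$-linearly independent images in $\bar H$. Then these images, together with generators of $\mathcal C_y$ and $\mathrm{Fil}^1_y$, are $k$-linearly independent.*

*Proof.* The Newton slopes of $F$ are symmetric about $1$. Let $h\ge1$ be the number of slopes that are less than $1$, counted with multiplicity.

The Newton polygon has a break point at $h$, and its value there is an integer less than $h$. This value is at least that of the Hodge polygon, which is $h-1$. So the break point lies on the Hodge polygon. We obtain a summand $H_-$ with Hodge slopes $0,1,\dots,1$.

The complementary summand has Hodge slopes $1,\dots,1,2$, and its first $n+2-2h$ Newton slopes equal $1$. Applying the decomposition again gives $H_0$, with all Hodge slopes equal to $1$, and $H_+$, with Hodge slopes $1,\dots,1,2$.

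Thus $\Phi$ is bijective on $H_0$. Since $k$ is algebraically closed, $H_0=H_0^\Phi\otimes W$. By slopes, $H_0^\Phi=H^\Phi$.

The operator $F$ vanishes modulo $p$ on $H_0\oplus H_+$, so $\mathcal C_y\subset\bar H_-$. On $H_-\oplus H_0$ all Hodge slopes are at most $1$, so there $Fv\in p^2H$ implies $v\in pH$. This shows that $\mathrm{Fil}^1_y\subset\bar H_+$.

The last assertion follows from $\bar H_0=(H^\Phi/pH^\Phi)\otimes_{\mathbb F_p}k$. ∎

**(3.2) Tangent spaces.**
We call a point $(y,\lambda)$ of $\mathcal Z(\Lambda)$ *primitive* if the map $\Lambda/p\Lambda\to\mathrm{End}(A_y[p])$ is injective. The vanishing of a homomorphism of finite flat group schemes is a closed condition, and $\Lambda/p\Lambda$ is finite. So the primitive points form an open subscheme $\mathcal Z(\Lambda)^{\rm pr}$.

By Dieudonné theory, the map $\Lambda/p\Lambda\to\bar H$ is injective at a primitive $k$-point.

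**Lemma 3.2.** *Let $Z\to\mathcal S_k$ be an unramified morphism of $k$-schemes of finite type that factors through $\mathcal Z(\Lambda)$. Let $z\in Z(k)$ map to a primitive point that is not supersingular.*

1. *We have $\dim T_zZ\le n-d$.*
2. *If $Z$ is reduced and has no ordinary point, then $\dim T_zZ\le n-d-1$.*

*Proof.* Let $y$ be the image of $z$ in $\mathcal S$. By (1.2.1), the map $\kappa$ embeds $T_zZ$ into $\mathrm{gr}^0_y$.

Every $x\in\Lambda$ gives a horizontal section of $\mathcal H_Z$ with $(x,\omega)=0$. Differentiating along $\xi\in T_zZ$ yields $(x,\kappa(\xi))=0$. By Lemma 3.1, the image of $\Lambda\otimes k$ in $\mathrm{gr}^0_y$ has dimension $d$. Since $\mathrm{gr}^0_y$ is nondegenerate of dimension $n$, this proves (1).

In the situation of (2), let $\gamma$ be a local generator of $\mathcal C$. Then $(\gamma,\omega)=0$ on $Z$, so $\gamma$ is a section of $\mathrm{Fil}^0$. As $\nabla_\xi\gamma$ is a multiple of $\gamma$, differentiation yields $(\gamma,\kappa(\xi))=0$. By Lemma 3.1, the images of $\Lambda\otimes k$ and $\gamma$ span a subspace of dimension $d+1$ of $\mathrm{gr}^0_y$. This proves (2). ∎

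**(3.3) The components that are not supersingular.**
A component of $\mathcal Z(\Lambda)_k$ need not contain any primitive point. We therefore enlarge $\Lambda$ on each component separately.

**Proposition 3.3.** *Every irreducible component of $\mathcal Z(\Lambda)_k$ that is not contained in the supersingular locus has dimension $n-d$ and is generically ordinary.*

*Proof.* Give the component its reduced structure. Let $Z$ be a nonempty smooth open subscheme without supersingular points. Put
$$
\Lambda'=\Lambda[1/p]\cap\mathrm{End}(A_Z).
$$
This is a lattice of special endomorphisms of rank $d$. So the unramified morphism $Z\to\mathcal S_k$ factors through $\mathcal Z(\Lambda')$.

An element $x\in\Lambda'\setminus p\Lambda'$ does not annihilate $A_Z[p]$, for otherwise $x/p$ would be an endomorphism. As $Z$ is integral, $x$ annihilates $A_z[p]$ only for $z$ in a proper closed subset. This subset depends only on the class of $x$ in the finite group $\Lambda'/p\Lambda'$. Hence some $z\in Z(k)$ maps to a primitive point of $\mathcal Z(\Lambda')$.

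Lemma 3.2, applied to $\Lambda'$, gives $\dim Z\le n-d$. The inequality is strict if $Z$ has no ordinary point. But $\dim Z\ge n-d$ by (1.3.1). So equality holds and $Z$ meets the ordinary locus, which is open. ∎

## 4. The supersingular locus

**(4.1) The Bruhat–Tits stratification.**
We recall the following results from [HP, §§5–7].

There is a Rapoport–Zink formal scheme $\mathcal N$ over $W$ such that the elements of $\mathbb V$ act on its universal $p$-divisible group as special quasi-endomorphisms. For a finitely generated submodule $M\subset\mathbb V$, let $\mathcal N_M\subset\mathcal N_{\rm red}$ be the reduced closed subscheme where all elements of $M$ are endomorphisms.

(a) For $v\in\mathcal N(k)$, the elements of $\mathbb V$ that are endomorphisms at $v$ form a vertex lattice $M_v$.

(b) For every vertex lattice $M$, the scheme $\mathcal N_M$ is nonempty and of pure dimension $t(M)/2-1$. Its connected components are smooth projective closures of Deligne–Lusztig varieties.

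(c) There is a positive definite quadratic space $V'$ over $\mathbb Q$ with identifications $V'\otimes\mathbb Q_p=\mathbb V$ and $V'\otimes\mathbb A_f^p=L\otimes\mathbb A_f^p$. The completion of $\mathcal S_W$ along the supersingular locus is isomorphic to
$$
\mathrm{GSpin}(V')(\mathbb Q)\,\backslash\,\bigl(\mathcal N\times G(\mathbb A_f^p)/K^p\bigr),
$$
and the quotient map is étale. The lattice of special endomorphisms at the image of $(v,g)$ is $V'\cap M_v\cap g\widehat L^p$.

**(4.2) The dimension of the supersingular locus.**

**Proposition 4.1.** *The supersingular locus of $\mathcal Z(\Lambda)_k$ is empty or of pure dimension $n-m-w=n-d+c-w$.*

*Proof.* Let $z=(y,\lambda)$ be a supersingular point, and let $(v,g)$ map to $y$. Then $\lambda$ identifies $\Lambda_p$ with a submodule of $M_v$. By (c) and the Serre–Tate theorem, the completion at $z$ of the reduced supersingular locus of $\mathcal Z(\Lambda)_k$ is isomorphic to the completion of $\mathcal N_{\Lambda_p}$ at $v$. So it suffices to show that $\mathcal N_{\Lambda_p}$ has pure dimension $n-m-w$.

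Let $v'\in\mathcal N_{\Lambda_p}(k)$. By (a) and Lemma 2.2, there is a vertex lattice $M$ of type $2(n-m-w+1)$ with $\Lambda_p\subset M\subset M_{v'}$. Then $v'\in\mathcal N_M\subset\mathcal N_{\Lambda_p}$. Therefore
$$
\mathcal N_{\Lambda_p}=\bigcup_{\substack{M\supset\Lambda_p\\ t(M)=2(n-m-w+1)}}\mathcal N_M .
$$

This union is locally finite. Indeed, on a quasi-compact open subset of $\mathcal N_{\rm red}$ the universal quasi-isogeny and its inverse have bounded denominators, so only finitely many lattices $M_{v'}$ occur there. Moreover, a vertex lattice $M\subset M_{v'}$ contains $pM_{v'}$, because $M_{v'}\subset M^\vee$.

The proposition now follows from (b). ∎

The same proof with $\Lambda=0$ recovers the known fact that the supersingular locus of $\mathcal S_k$ has pure dimension $n-w_0$.

**(4.3) Existence of supersingular points.**

**Proposition 4.2.** *Assume that $\mathcal Z(\Lambda)\neq\emptyset$. Then $\mathcal Z(\Lambda)$ has a supersingular point if and only if $\Lambda\otimes\mathbb Q_p$ embeds into $\mathbb V$. This is always the case if $d\le n-1$.*

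*Proof.* The condition is necessary by (c). It holds for $d\le n-1$, since a quadratic space over $\mathbb Q_p$ represents every nondegenerate space whose dimension is smaller by at least three.

Assume that the condition holds. The realizations at a geometric point of $\mathcal Z(\Lambda)$ give embeddings $\Lambda\to L\otimes\mathbb Z_\ell$ for all $\ell\ne p$. By the Hasse–Minkowski theorem there is an isometric embedding $\lambda\colon\Lambda\to V'$.

For almost all $\ell$ the image of $\lambda$ lies in $L\otimes\mathbb Z_\ell$. For the remaining $\ell\neq p$, Witt's theorem moves the image into $L\otimes\mathbb Z_\ell$ by an isometry. As $d<n+2$, we may choose this isometry of determinant one, and it then lifts to $G(\mathbb Q_\ell)$. So $\lambda(\Lambda)\subset g\widehat L^p$ for some $g\in G(\mathbb A_f^p)$.

Finally, $\lambda(\Lambda)$ lies in a maximal integral lattice $M\subset\mathbb V$. By (b) there is a point $v\in\mathcal N_M(k)$. By (c), $\lambda(\Lambda)$ consists of special endomorphisms at the image of $(v,g)$. ∎

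This completes the proof of Theorem A.

## 5. The global structure of the special cycles

**(5.1) Flatness.**

**Theorem 5.1.** *The scheme $\mathcal Z(\Lambda)$ is a flat local complete intersection at every point that is not supersingular. Let $z\in\mathcal Z(\Lambda)(k)$ be supersingular.*

1. *$\mathcal Z(\Lambda)$ is flat at $z$ if and only if $c\le w$.*
2. *If $c>w$, the vertical irreducible components of $\mathcal Z(\Lambda)$ are the irreducible components of its supersingular locus.*
3. *$\mathcal Z(\Lambda)$ has dimension $n+1-d$ at $z$ if and only if $c\le w+1$. In this case it is a local complete intersection at $z$.*
4. *The ordinary locus is dense in $\mathcal Z(\Lambda)_k$ if and only if $c<w$.*

*Proof.* The generic fibre is smooth, so we need only consider $k$-points. We work over $W$.

Suppose that $\mathcal Z(\Lambda)_k$ has dimension $n-d$ at a given point. Then the elements $f_1,\dots,f_d,p$ in (1.3.1) generate an ideal of height $d+1$ in a regular local ring, so they form a regular sequence. Hence $\mathcal Z(\Lambda)$ is a flat local complete intersection at this point. By Propositions 3.3 and 4.1, this applies to all points that are not supersingular. It applies to all points if $c\le w$.

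Now let $c>w$. A horizontal irreducible component has special fibre of dimension at most $n-d$. The components of the supersingular locus have dimension $n-d+c-w>n-d$, so none of them lies in a horizontal component. On the other hand, every vertical component is supersingular, by the flatness just proved. This gives (2). In particular a vertical component passes through $z$, which completes the proof of (1).

It follows that the dimension of $\mathcal Z(\Lambda)$ at $z$ is
$$
n-d+\max(1,\,c-w).
$$
If this equals $n+1-d$, then $f_1,\dots,f_d$ is a regular sequence. This proves (3).

If $c<w$, the supersingular locus has dimension less than $n-d$, so it contains no irreducible component of $\mathcal Z(\Lambda)_k$. The ordinary locus is then dense by Proposition 3.3.

If $c\ge w$, a component of the supersingular locus has dimension at least $n-d$. By Proposition 3.3 it cannot lie in a component that is not supersingular. So it is itself a component of $\mathcal Z(\Lambda)_k$. This proves (4). ∎

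Together with Lemma 2.1 this proves Theorem B.

**Corollary 5.2.** *All special cycles of rank $d\le w_0$ are flat. For $w_0<d\le n-1$ there is a special cycle of rank $d$ that has nonempty generic fibre and is not flat.*

*Proof.* Let $d\le w_0$. The space $\bar\Lambda_0$ embeds into a sum of $m$ hyperbolic planes. Hence $w\ge w_0-m\ge d-m=c$, and Theorem 5.1 applies.

If $w_0<d\le n-1$, choose a positive definite sublattice $\Lambda^*\subset L$ of rank $d$ and put $\Lambda=p\Lambda^*$. The generic fibre of $\mathcal Z(\Lambda)$ is nonempty, so there is a supersingular point by Proposition 4.2. Since $c=d>w_0=w$, the cycle is not flat. ∎

In Example F we have $\dim E=12-m$ and $c=7-m$. For $m=0$ and $m=1$ this gives $c=w+1$. For $m=2$ we have $w=5$ if $\bar\Lambda_0$ is hyperbolic and $w=4$ otherwise. For $m\ge3$ we have $c\le w$. The assertions of the example follow.

**(5.2) Lifting to characteristic zero.**
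We say that $z\in\mathcal Z(\Lambda)(k)$ *lifts* if it is the reduction of a point with values in the ring of integers $O$ of a finite extension of $W[1/p]$. Every $k$-point of a flat $W$-scheme of finite type lifts.

**Theorem 5.3.** *A point $(y,\lambda)\in\mathcal Z(\Lambda)(k)$ lifts if and only if there is a lattice $\Lambda'$ with*
$$
\Lambda\subset\Lambda'\subset V(A_y)\cap\Lambda[1/p]
$$
*such that $\Lambda'_p$ embeds primitively into $L_p$.*

*Proof.* Given such a $\Lambda'$, the cycle $\mathcal Z(\Lambda')$ is flat by Lemma 2.1 and Theorem 5.1. So $y$ lifts together with $\Lambda'$, and hence together with $\Lambda$.

Conversely, suppose that we are given a lift to $O$. Put $\Lambda'=\Lambda[1/p]\cap\mathrm{End}(A_O)$. This lattice consists of special endomorphisms, and reduction embeds it into $V(A_y)$. The $p$-adic realization on the geometric generic fibre gives an isometric map $\Lambda'_p\to L_p$.

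Let $x\in\Lambda'$ have image in $pL_p$. Then $x$ annihilates the generic fibre of the flat group scheme $A_O[p]$, so it annihilates $A_O[p]$. Hence $x\in p\Lambda'$. This shows that the embedding is primitive. ∎

**Corollary 5.4.** *Let $Y$ be an irreducible component of the supersingular locus of $\mathcal S_k$. There is a lattice $\Lambda$ of rank $w_0$ such that $Y$ is an irreducible component of the geometric special fibre of the closure of the image of $\mathcal Z(\Lambda)_{\mathbb Q}$ in $\mathcal S$.*

*Proof.* By the case $\Lambda=0$ of (4.2), $Y$ has dimension $n-w_0$ and lies in the image of $\mathcal N_M\times\{g\}$ for some vertex lattice $M$ and some $g$. Choose a sublattice $\Lambda^*$ of rank $w_0$ in $V'\cap M\cap g\widehat L^p$, and put $\Lambda=p\Lambda^*$. Note that $1\le w_0\le n$.

By (4.1)(c), $Y$ lies in the image of $\mathcal Z(\Lambda)_k$. We have $c=w=w_0$, so $\mathcal Z(\Lambda)$ is flat of relative dimension $n-w_0$. As $\mathcal Z(\Lambda)$ is finite over $\mathcal S$, its image is the closure of the image of its generic fibre. The special fibre of this image has the same dimension as $Y$, so $Y$ is one of its irreducible components. ∎

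**(5.3) The primitive locus.**
We end with the singularities of the open subscheme $\mathcal Z(\Lambda)^{\rm pr}$ defined in (3.2).

**Proposition 5.5.** *The scheme $\mathcal Z(\Lambda)^{\rm pr}$ is smooth over $\mathbb Z_{(p)}$ away from its supersingular locus.*

1. *If $c\le w-1$, it is normal and its special fibre is reduced.*
2. *If $c\le w-2$, its special fibre is normal.*
3. *If $c\ge w$, all points of its special fibre are supersingular.*

*Proof.* At a primitive $k$-point that is not supersingular, the tangent space of $\mathcal Z(\Lambda)_k$ has dimension at most $n-d$ by Lemma 3.2. So the linear terms of $f_1,\dots,f_d$ are independent modulo $p$. This proves smoothness.

If $c<w$, the scheme is a flat local complete intersection, and the supersingular locus has codimension at least $w-c$ in its special fibre. Assertions (1) and (2) follow from Serre's criteria.

For (3), suppose that there is a primitive $k$-point that is not supersingular. By Proposition 3.3 there is then an ordinary one. At this point the modules $H_-$ and $H_+$ of Lemma 3.1 have rank one. They have generators $e$ and $f$ with $\Phi e=p^{-1}e$ and $\Phi f=pf$.

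These vectors are isotropic and orthogonal to $H_0$, and $(e,f)\in\mathbb Z_p^\times$. So
$$
L'=H^\Phi\perp(\mathbb Z_pe\oplus\mathbb Z_pf)
$$
is a self-dual $\mathbb Z_p$-lattice with $L'\otimes W=H$. Its top exterior power is the module of $\Phi$-invariants in $\bigwedge^{n+2}H$. The same is true of $L_p$, because $\Phi=b\sigma$ with $\det b=1$. Hence $L'$ and $L_p$ have the same determinant and are isometric.

The lattice $\Lambda_p$ is primitive in $H^\Phi$. It therefore embeds primitively into $L_p$ with a self-dual hyperbolic plane in its orthogonal complement. By Lemma 2.1 this implies $c<w$. ∎
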